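\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exam}[equation]{Example}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\ko}{\mathcal O}
\newcommand{\ki}{\mathcal I}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pic}{Pic}

\title{Threefolds with four smooth fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The surfaces of Kodaira and Atiyah carry two holomorphic submersions onto curves of genus at least $2$, and Catanese and Salter asked whether a surface can carry three. We consider this question in dimension $n$ and show that for every $n\geq 3$ the number of such submersions can exceed $n$. There are projective manifolds with ample canonical bundle and $\lfloor (3n-1)/2\rfloor$ distinct non-isotrivial smooth fibrations; in particular there is a threefold with four.

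The examples come from a linear relation between $1$-forms on the base curves. We classify the relations that cut out a hypersurface in the product of the bases, and show that they occur exactly in even length.
\end{abstract}

\subjclass[2020]{14D06; 14J30, 32S30}
\keywords{Kodaira fibration, multiple fibrations, small resolution, branched cover}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kodaira \cite{Kod67} and Atiyah \cite{Ati69} found compact complex surfaces that map submersively onto a curve with fibres of varying complex structure. Their surfaces are branched over a product of two curves, and each of the two projections is a map of this kind. In any dimension we use the following terminology.

\begin{defin}
A \emph{smooth fibration} on a compact connected complex manifold $X$ is a holomorphic submersion with connected fibres onto a curve of genus at least $2$. Two smooth fibrations are \emph{distinct} if they do not have the same fibres. A smooth fibration is \emph{isotrivial} if any two of its fibres are isomorphic.
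\end{defin}

The non-isotrivial smooth fibrations on surfaces are the Kodaira fibrations. How many of them can one surface have? Salter \cite{Sal15} showed that a differentiable $4$-manifold can be a surface bundle in arbitrarily many ways, but his examples have no complex structure. He and Catanese \cite{Cat17} asked independently whether a complex surface can have three Kodaira fibrations. Chen \cite{Che18} proved that some of the classical examples fibre in exactly two ways. Llosa Isenrich and Py \cite[Thm.~2]{LIP21} proved that for three Kodaira fibrations $X\to B_i$ the image of $\pi_1(X)$ in $\prod\pi_1(B_i)$ would have finite index.

Products of curves and of the surfaces above have $n$ smooth fibrations in dimension $n$. The question of Catanese and Salter is therefore the case $n=2$ of the following one: \emph{can a compact complex manifold of dimension $n$ have more than $n$ smooth fibrations?} We are not aware of an earlier example in any dimension. We answer this question for all $n\geq3$.

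\begin{mainthm}\label{thm: A}
For every $n\geq 3$ there is a projective manifold of dimension $n$ with ample canonical bundle which carries $\lfloor (3n-1)/2\rfloor$ pairwise distinct smooth fibrations, none of them isotrivial.

For $n=3$ the four fibrations $f_i\colon X\to B_i$ can be chosen such that the image of $\pi_1(X)$ in $\prod_{i=1}^4\pi_1(B_i)$ has infinite index.
\end{mainthm}

So the theorem of Llosa Isenrich and Py has no direct analogue for threefolds. Note that all fibres in Theorem \ref{thm: A} are canonically polarised, as they are for a Kodaira fibration.

Our starting point is the map $C^4\to E$ obtained by adding up four double covers of an elliptic curve. The smooth fibres of such maps were studied by Dimca, Papadima and Suciu \cite{DPS09}. For two factors, sum maps with few singular fibres appear in \cite{CCZ20}. The proof in \cite{LIP21} consists in excluding the fibres of sum maps with three factors. With four factors a suitable singular fibre is a nodal threefold, and on a small resolution all four projections become submersions. Locally this is Atiyah's simultaneous resolution of a double point \cite{Ati58}, and projectivity is obtained as for Schoen's fibre products \cite{Sch88}. A branched cover in the style of Kodaira then makes the canonical bundle ample (Section \ref{sect: threefold}). Fibre products give the remaining dimensions (Section \ref{sect: higher}).

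In Section \ref{sect: relations} we show that the elliptic curve, the type of ramification and the parity of the number of factors are all forced.

\begin{mainthm}\label{thm: B}
Let $f_i\colon X\to B_i$, $1\leq i\leq r$, be smooth fibrations on a projective manifold, with $r\geq3$. Assume that $\sum f_i^*\omega_i=0$ for some non-zero holomorphic $1$-forms $\omega_i$ on $B_i$, and that the image $Z$ of $X$ in $\prod B_i$ is a hypersurface. Then $r$ is even, and there are an elliptic curve $E$, a finite subgroup $T\subset E$ and finite maps $\varphi_i\colon B_i\to E$ such that
\begin{enumerate}
\item $Z=\{\varphi_1+\dots+\varphi_r=0\}$,
\item each $\varphi_i$ has ramification index $2$ at every point over $T$ and is unramified elsewhere.
\end{enumerate}
Conversely, every even $r\geq4$ occurs, with $\dim X=r-1$.
\end{mainthm}

We do not decide the original question for surfaces here, and we do not know whether the number in Theorem \ref{thm: A} is optimal. Our examples contain rational curves, so they say nothing about aspherical manifolds.

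\section{Notation and first properties}\label{sect: notation}

We work over $\IC$. The Stein factorisation of a submersion $f\colon X\to B$ from a compact connected manifold onto a curve of genus at least $2$ consists of a smooth fibration $X\to B'$ and an \'etale cover $B'\to B$. We call $X\to B'$ the smooth fibration \emph{associated} to $f$. This allows us to ignore the connectedness of fibres during the construction.

\begin{defin}\label{def: admissible}
Let $B$ be a curve of genus at least $2$. An \emph{admissible system} over $B$ is a connected projective manifold $X$ with submersions $f_1,\dots,f_N\colon X\to B$ such that:
\begin{enumerate}
\item[(a)] For $i\neq j$ the form $df_i\wedge df_j$ is not identically zero.
\item[(b)] For every $i$ there is $j\neq i$ such that $f_j$ takes infinitely many values on the zero set of $df_i\wedge df_j$.
\item[(c)] $K_X$ is ample, and $K_X-f_i^*K_B$ is nef for every $i$.
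\end{enumerate}
\end{defin}

\begin{lem}\label{lem: non-isotrivial}
The smooth fibrations associated to an admissible system are pairwise distinct and not isotrivial.
\end{lem}

\begin{proof}
They are distinct by (a). Suppose that the fibration $X\to B'$ associated to $f_i$ is isotrivial with fibre $F$, and choose $j$ as in (b). A family of mutually isomorphic compact complex manifolds is locally trivial \cite{FG65}. So over a small disc $\Delta\subset B'$ we may regard $f_j$ as a family of maps $g_t\colon F\to B$, $t\in\Delta$.

By (a) the map $g_t$ is non-constant for general $t$. Then $g_t^*T_B$ has negative degree on a curve through a general point of $F$, so its section $\partial g_t/\partial t$ vanishes. Hence $g_t=g$ does not depend on $t$. The zero set of $df_i\wedge df_j$ over $\Delta$ is thus the product of $\Delta$ with the critical set of $g$, and $f_j$ takes finitely many values on it. Finitely many discs cover $B'$, which contradicts (b).
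\end{proof}

\subsection{A curve of genus three}
Until the end of Section \ref{sect: higher} we fix an elliptic curve $E$ with flat local coordinate $\zeta$, and we let $T=E[2]$. Let $\varphi\colon C\to E$ be the double cover on which the function $\wp'$ has a square root. The divisor of $\wp'$ is $\sum_{a\in T}[a]-4[0]$, so $\varphi$ is branched exactly over $T$ and $C$ has genus $3$. We write $\sigma$ for the covering involution and put
\[ R=\varphi^{-1}(T),\qquad \omega=\varphi^*d\zeta. \]
The zero set of $\omega$ is $R$. Near $p\in R$ there is a coordinate $u$, unique up to sign, with $\varphi=\varphi(p)+u^2$.

For $a\in T$ the function $\wp'(a-\zeta)/\wp'(\zeta)$ has divisor $4[0]-4[a]$. It is a square because $2[0]-2[a]$ is principal. Therefore $e\mapsto a-e$ lifts to an automorphism $\gamma_a$ of $C$. We denote by $\Gamma_a^+$ and $\Gamma_a^-$ the graphs of $\gamma_a$ and $\sigma\gamma_a$ in $C\times C$, so that
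\[ \Gamma_a^+\cup\Gamma_a^-=\{(p_1,p_2)\mid \varphi(p_1)+\varphi(p_2)=a\}. \]
The two graphs meet exactly in the points of this set that lie in $R\times R$. At such a point their union is $u_1^2+u_2^2=0$, and we choose the sign of $u_2$ such that
\begin{equation}\label{eq: local graphs}
\Gamma_a^\pm=\{u_1\pm \mathrm i u_2=0\}.
\end{equation}
Graphs belonging to different elements of $T$ are disjoint. In particular
\[ D=\sum_{a\in T}\Gamma_a^+\subset C\times C \]
is a disjoint union of four graphs of automorphisms.

\subsection{A double Kodaira fibration}
We now make $D$ divisible by $2$ through an \'etale pullback. This technique goes back to \cite{Kod67,Ati69}; its general form is in \cite{CR09} and an effective version in \cite{LLR20}. We do not try to minimise the degree. Let $\pi\colon B\to C$ be the \'etale cover defined by $\pi_1(C)\to H_1(C;\IZ/2)$, and let $\hat D=(\pi\times\pi)^*D$.

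\begin{lem}\label{lem: surface}
There is a line bundle $M$ on $B\times B$ with $M^{2}\cong\ko(\hat D)$. The corresponding double cover $S\to B\times B$, with its two projections, is an admissible system over $B$.
\end{lem}

\begin{proof}
The map $\pi^*$ vanishes on $H^1(C;\IZ/2)$ by construction, and on $H^2(C;\IZ/2)$ because $\deg\pi$ is even. By the K\"unneth formula the class of $\hat D$ vanishes modulo $2$. The Lefschetz theorem on $(1,1)$-classes and the divisibility of $\Pic^0$ now give $M$.

Since $\hat D$ is \'etale over both factors, $S$ is smooth and both projections are submersions. Condition (a) is clear, and (b) holds because of the ramification curve.

Let $K_1,K_2$ be the two pullbacks of $K_C$ to $C\times C$. The divisor $K_i+D$ has degree $0$ on the components of $D$ and non-negative degree on all other curves, so it is nef. The canonical class of $S$ is the pullback of
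\[ K_1+K_2+\tfrac12D=K_1+\tfrac12K_2+\tfrac12(K_2+D) \]
under a finite map. This formula and the one with the factors exchanged give (c).
\end{proof}

\section{The construction in dimension three}\label{sect: threefold}

\subsection{The nodal hypersurface}
We consider
\[ Z=\{(p_1,\dots,p_4)\in C^4\mid \varphi(p_1)+\dots+\varphi(p_4)=0\}. \]
Its Zariski tangent space at a point is
\begin{equation}\label{eq: tangent}
\{(\xi_1,\dots,\xi_4)\mid \omega_{p_1}(\xi_1)+\dots+\omega_{p_4}(\xi_4)=0\}.
\end{equation}
Because the branch locus $T$ is a subgroup, the four projections can only be critical at the singular points of $Z$.

\begin{lem}\label{lem: Z}
The threefold $Z$ is irreducible, and its singular locus $Z\cap R^4$ consists of $64$ ordinary double points. The four projections to $C$ are submersions on the smooth locus. Any three of them define a finite map $Z\to C^3$ of degree $2$.
\end{lem}

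\begin{proof}
By \eqref{eq: tangent} the singular locus is $Z\cap R^4$. It has $4^3$ points, and near each of them $Z$ is given by $u_1^2+\dots+u_4^2=0$.

If the $i$-th projection is critical at a smooth point, then \eqref{eq: tangent} shows that $p_j\in R$ for all $j\neq i$. It follows that $\varphi(p_i)\in T$. Thus $p_i\in R$ and the point is singular, a contradiction. The last claim is clear.

Finally, $Z$ is normal, so its irreducible components are disjoint. The abelian group $\langle\sigma\rangle^4$ acts on $Z$ with quotient $E^3$, and hence permutes the components transitively. Each of its four generators has a fixed point, so it preserves one component and therefore all of them. Hence $Z$ is irreducible.
\end{proof}

\subsection{A small resolution}
We regard $C^4$ as $(C\times C)\times(C\times C)$. Then $Z$ contains the surfaces $\Gamma_a^\pm\times\Gamma_a^\pm$ for all $a\in T$ and all choices of signs. Let $Y\to Z$ be the blow-up of $\bigsqcup_a\Gamma_a^+\times\Gamma_a^+$. It is a projective variety, with maps
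\[ q_1,\dots,q_4\colon Y\to C,\qquad \pr=(q_1,q_2),\qquad \pr'=(q_3,q_4). \]
Let $P\subset Y$ be the strict transform of the centre, and let $Q$ be the sum of the strict transforms of the eight surfaces $\Gamma_a^+\times\Gamma_a^-$ and $\Gamma_a^-\times\Gamma_a^+$.

\begin{prop}\label{prop: Y}
With this notation the following holds.
\begin{enumerate}
\item $Y$ is smooth. The map $Y\to Z$ replaces each node by a curve $\ell\cong\IP^1$ and is an isomorphism elsewhere.
\item All four maps $q_i$ are submersions.
\item The components of $Q$ are disjoint and map isomorphically onto their images in $Z$. Each $q_i$ restricts to a submersion on $Q$, and $Q\cdot\ell=2$.
\item $\pr^*D+\pr'^*D=Q+2P$.
\end{enumerate}
\end{prop}

\begin{proof}
Away from the nodes the centre is a Cartier divisor, so the blow-up changes nothing there. At a node we use \eqref{eq: local graphs} and put
\[ x=u_1+\mathrm iu_2,\quad y=u_1-\mathrm iu_2,\quad z=u_3+\mathrm iu_4,\quad w=u_3-\mathrm iu_4. \]
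Then $Z=\{xy+zw=0\}$ and the centre is $\{x=z=0\}$. The blow-up is covered by two smooth charts:
\begin{align*}
U&\colon\ \text{coordinates }(x,w,t), & z&=tx, & y&=-tw,\\
U'&\colon\ \text{coordinates }(y,z,s), & x&=sz, & w&=-sy.
\end{align*}
The fibre over the node is the line $\ell$ with affine coordinates $t$ and $s=1/t$. This proves (1).

Up to non-zero constant factors the functions $u_1,\dots,u_4$ are
\[ x-tw,\quad x+tw,\quad tx+w,\quad tx-w\qquad\text{on }U, \]
\[ sz+y,\quad sz-y,\quad z-sy,\quad z+sy\qquad\text{on }U'. \]
Each of these has a partial derivative equal to $\pm1$. Together with Lemma \ref{lem: Z} this proves (2).

In $Z$ the eight surfaces meet only at nodes. Through each node pass two of them, namely $\{y=z=0\}$ and $\{x=w=0\}$. Their strict transforms are $\{t=0\}\subset U$ and $\{s=0\}\subset U'$. These are disjoint, map isomorphically onto the two planes, and meet $\ell$ transversally in one point each. On a product of two graphs, each $q_i$ is a projection followed by an isomorphism. This proves (3).

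Both sides of (4) are supported on $P\cup Q$. Every component of $P\cup Q$ meets an exceptional curve, so we can compare multiplicities in the charts. There the left-hand side has equation $xz$, which is $tx^2$ on $U$ and $sz^2$ on $U'$. Since $P$ is given by $x=0$ on $U$ and by $z=0$ on $U'$, the claim follows.
\end{proof}

\begin{exam}\label{ex: invariants}
Already $Y$ has four smooth fibrations over the curve $C$. A general fibre $F$ of $q_i$ is a smooth fibre of the sum map $C^3\to E$, and it is connected by the argument of Lemma \ref{lem: Z}.

Put $K_i=q_i^*K_C$. Since $Z$ is a fibre of $C^4\to E$ and the resolution is small, adjunction gives
\begin{equation}\label{eq: KY}
K_Y=K_1+K_2+K_3+K_4.
\end{equation}
The invariants in Table \ref{tab: invariants} follow from $K_i^2=0$ and $K_iK_jK_k=128$ for distinct indices. Here we use that the Chern classes of a smooth fibre of $C^m\to E$ are restricted from $C^m$, and that $\chi(\ko_Y)=\chi(\ko_Z)$ can be computed on a smooth fibre of $C^4\to E$. Note that $\chi(\ko_Y)\neq\chi(\ko_C)\chi(\ko_F)$, just as for a Kodaira fibration.
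\end{exam}

\begin{table}[ht]
\caption{Invariants of the fibrations $q_i\colon Y\to C$}\label{tab: invariants}
\begin{tabular}{lrrr}
\toprule
 & $K^{\dim}$ & $e$ & $\chi(\ko)$\\
\midrule
base $C$ & $4$ & $-4$ & $-2$\\
fibre $F$ & $192$ & $96$ & $24$\\
total space $Y$ & $3072$ & $-384$ & $-64$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The branched cover}
The canonical bundle of $Y$ is trivial on the exceptional curves. We correct this by branching along $Q$.

Let $\hat Y=Y\times_{C^4}B^4$, which is an \'etale cover of $Y$, and let $\hat P,\hat Q$ be the pullbacks of $P,Q$. We keep the names $\pr,\pr'$ for the two maps $\hat Y\to B\times B$. By Lemma \ref{lem: surface} and Proposition \ref{prop: Y}(4),
\[ \ko(\hat Q)\cong\bigl(\pr^*M\otimes\pr'^*M\otimes\ko(-\hat P)\bigr)^{2}. \]
So there is a double cover of $\hat Y$ branched exactly along the smooth divisor $\hat Q$. Let $X$ be a connected component of this cover. It is a smooth projective threefold with a finite surjective map $\rho\colon X\to Y$ and maps $f_i\colon X\to B$ such that $\pi f_i=q_i\rho$. For $\theta=\pi^*\omega$ the equation of $Z$ gives
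\begin{equation}\label{eq: relation}
f_1^*\theta+f_2^*\theta+f_3^*\theta+f_4^*\theta=0.
\end{equation}

\begin{prop}\label{prop: X}
The threefold $X$ with the maps $f_1,\dots,f_4$ is an admissible system over $B$.
\end{prop}

\begin{proof}
Away from $Q$ the map $\rho$ is \'etale, so $f_i$ is a submersion there. Near a point of $Q$, Proposition \ref{prop: Y}(3) provides coordinates $(t_1,t_2,t_3)$ with $q_i=t_1$ and $Q=\{t_2=0\}$. Then $(t_1,\sqrt{t_2},t_3)$ are coordinates on $X$. Hence $f_i$ is a submersion everywhere.

Condition (a) follows from the last statement of Lemma \ref{lem: Z}.

For (b) let $\{i,j,k,l\}=\{1,2,3,4\}$, fix $p_k,p_l\in R$ and put $a=\varphi(p_k)+\varphi(p_l)$. Every $(p_i,p_j)\in\Gamma_a^+$ with $p_i\notin R$ then gives a smooth point of $Z$. By \eqref{eq: tangent} we have $dq_i\wedge dq_j=0$ at this point, and so $df_i\wedge df_j=0$ at its preimages in $X$. Infinitely many $p_j$ occur.

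For (c) put $\Lambda=K_Y+Q$. We claim that $\Lambda-K_i$ is nef for every $i$. By \eqref{eq: KY} it has non-negative degree on every curve not contained in $Q$. On a component $Q_0\cong C\times C$ of $Q$ we have $K_1=K_2$ and $K_3=K_4$, and adjunction gives $\Lambda|_{Q_0}=K_1+K_3$. So $\Lambda-K_i$ restricts to $K_1$ or $K_3$, and the claim follows. In particular $\Lambda$ is nef.

Moreover $\Lambda\cdot\ell=2$ for every exceptional curve, so $\Lambda$ is relatively ample for $Y\to C^4$. Since $K_Y$ is the pullback of an ample class on $C^4$, the class $\Lambda+mK_Y$ is ample for some $m\geq1$. Therefore
\[ \Lambda+K_Y=\tfrac1m(\Lambda+mK_Y)+\bigl(1-\tfrac1m\bigr)\Lambda \]
is ample. Now (c) follows from
\[ 2K_X=\rho^*(\Lambda+K_Y),\qquad 2(K_X-f_i^*K_B)=\rho^*\bigl((\Lambda-K_i)+(K_Y-K_i)\bigr).\qedhere \]
\end{proof}

\begin{rem}
The curves in $X$ over an exceptional curve $\ell$ are double covers of $\IP^1$ with two branch points. They are rational, so $X$ is not aspherical.
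\end{rem}

\section{Higher dimensions}\label{sect: higher}

Admissible systems can be glued along one of their maps.

\begin{lem}\label{lem: fibre product}
Let $(W;f_1,\dots,f_N)$ and $(W';f'_1,\dots,f'_{N'})$ be admissible systems over $B$. Let $W''$ be a connected component of the fibre product $W\times_BW'$ formed with $f_N$ and $f_1'$. Then $W''$ has dimension $\dim W+\dim W'-1$, and the $N+N'-1$ induced maps make it an admissible system over $B$.
\end{lem}

\begin{proof}
The projections of $W''$ to $W$ and $W'$ are proper submersions, hence surjective. So $W''$ is smooth and all induced maps are submersions. Condition (b) is inherited, and so is (a) for two maps coming from the same factor.

Now let $i<N$ and $j>1$. The tangent space of $W''$ contains $\ker df_N\oplus\ker df'_1$. At a general point $df_i$ is non-zero on the first summand and vanishes on the second, and the opposite holds for $df_j'$. This completes (a).

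We omit pullbacks from the notation and put $L=K_W-f_N^*K_B$ and $L'=K_{W'}-f_1'^*K_B$. Both classes are nef, and
\[ K_{W''}=K_W+L'=L+K_{W'}. \]
The first expression shows that $K_{W''}-f_i^*K_B$ is nef, and the second does the same for $f_j'$. Adding the two, we write $2K_{W''}$ as the sum of the nef class $L+L'$ and the restriction of the ample class $K_{W\times W'}$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: A}]
Write $n=2k+\varepsilon+1$ with $k\geq1$ and $\varepsilon\in\{0,1\}$. Using Lemma \ref{lem: fibre product} we glue $k$ copies of the threefold of Proposition \ref{prop: X} and $\varepsilon$ copies of the surface of Lemma \ref{lem: surface}. The result is an admissible system of dimension $n$ with
\[ 3k+\varepsilon+1=\lfloor(3n-1)/2\rfloor \]
maps, and Lemma \ref{lem: non-isotrivial} applies.

For $n=3$ let $X\to B_i$ be the associated smooth fibrations. By \eqref{eq: relation} a non-zero class in $H^1(\prod B_i;\IC)$ vanishes on $X$. So the image of $\pi_1(X)$ lies in the kernel of a non-zero homomorphism $\prod\pi_1(B_i)\to\IC$, and this kernel has infinite index.
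\end{proof}

\begin{exam}[Relations of any even length]\label{ex: even}
Glue $k$ copies of $X$ in a chain, identifying $f_4$ on each copy with $f_1$ on the next. We get a manifold $W$ of dimension $2k+1$. In the alternating sum of the $k$ relations \eqref{eq: relation} the $k-1$ shared maps cancel. What remains is a relation with coefficients $\pm\theta$ between the other $2k+2$ maps.

The map $X\to B^4$ is generically finite onto its image, and $W$ surjects onto each copy of $X$. Hence $W\to B^{3k+1}$ is generically finite onto its image. Going along the chain, Lemma \ref{lem: Z} shows that the values of the shared maps are determined by the others up to finitely many choices. So the image of $W$ in $B^{2k+2}$ has dimension $2k+1$. Passing to the associated smooth fibrations, we obtain the last statement of Theorem \ref{thm: B}.
\end{exam}

\section{Linear relations between smooth fibrations}\label{sect: relations}

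In this section $X$, $f_i$, $\omega_i$ and $Z$ are as in Theorem \ref{thm: B}, and $f\colon X\to Z$ is the product map. We first recover the group law and then study the singular points of $Z$.

\subsection{The group law}
The appearance of an elliptic curve is in line with results of Llosa Isenrich \cite{LI24} on hypersurfaces in products of curves; see also \cite[Sect.~2.1]{LIP21}. In our situation there is a short direct argument.

\begin{lem}\label{lem: group law}
There are an elliptic curve $E$ and finite maps $\varphi_i\colon B_i\to E$ with $\omega_i=\varphi_i^*d\zeta$ such that $Z$ is the fibre of $\Phi=\varphi_1+\dots+\varphi_r$ over $0$.
\end{lem}

\begin{proof}
At a general point of $Z$ no $\omega_i$ vanishes, and the tangent space is the kernel of $\sum\omega_i$. As $r\geq3$, it follows that $Z$ surjects onto $B_i\times B_j$ for all $i\neq j$.

Let $J$ be the Albanese variety of $\prod B_i$. Let $A\subset J$ be the abelian subvariety generated by the differences of points of $Z$, and put $E=J/A$. The holomorphic $1$-forms on $E$ correspond to the forms $\sum\eta_i$ on $\prod B_i$ which restrict to zero on the smooth locus of $Z$. Such a form is proportional to $\sum\omega_i$ at a general point of $Z$. So the rational functions $\eta_i/\omega_i$ and $\eta_j/\omega_j$ agree on $Z$. Since $Z$ surjects onto $B_i\times B_j$, they are equal to the same constant. Hence $E$ has dimension $1$.

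The induced map $\Phi\colon\prod B_i\to E$ is a sum of maps $\varphi_i$ with $\omega_i=\varphi_i^*d\zeta$ for a suitable flat coordinate $\zeta$. After a translation we have $\Phi(Z)=0$.

The map $\Phi$ has finitely many critical points. Therefore in its Stein factorisation $\prod B_i\to E'\to E$ the second map is \'etale, and $E'$ is an elliptic curve. The first map is constant on $Z$, so it factors through $J/A$. Thus $E'=E$ and $\Phi^{-1}(0)$ is connected. It is a hypersurface of dimension at least $2$ with isolated singularities, hence normal. So it is irreducible and equal to $Z$.
\end{proof}

\begin{lem}\label{lem: subgroup}
After translating the $\varphi_i$ by elements with sum zero, there is a finite subgroup $T\subset E$ such that the ramification locus of $\varphi_i$ is $\varphi_i^{-1}(T)$ for every $i$.
\end{lem}

\begin{proof}
We first observe:
\begin{equation}\label{eq: all but one}
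\text{if $p\in Z$ and $\omega_j$ vanishes at $p_j$ for all $j\neq i$, then $\omega_i$ vanishes at $p_i$.}
\end{equation}
Indeed, $f_i^*\omega_i$ then vanishes at the points of $X$ over $p$, and $f_i$ is a submersion.

Let $T_i$ be the set of critical values of $\varphi_i$. It is not empty because $g(B_i)\geq2$. By Lemma \ref{lem: group law} and \eqref{eq: all but one}, for any choice of $t_j\in T_j$, $j\neq i$, every point of $B_i$ over $-\sum_{j\neq i}t_j$ is a ramification point. In particular there are $t_i\in T_i$ with sum zero, and after translating we have $0\in T_i$ for all $i$.

It follows that $T_i=-T_j$ for $i\neq j$. Since $r\geq3$, all $T_i$ are equal to one set $T=-T$. For the same reason $T+T\subset T$, so $T$ is a subgroup. We have already seen that every point over $T$ is a ramification point.
\end{proof}

\subsection{The ramification indices}
Let $\ki$ be the intersection complex of $Z$, normalised to be the constant sheaf $\IQ$ in degree $0$ on the smooth locus. We use the following standard results.

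\begin{enumerate}
\item[(I)] By the decomposition theorem \cite[Thm.~6.2.5]{BBD82}, $\ki$ is a direct summand of $Rf_*\IQ_X$.
\item[(II)] Vanishing cycles commute with proper direct images \cite[Sect.~4.2]{Dim04}.
\item[(III)] At an isolated singular point $p$ with link $L$ we have $H^k(\ki_p)=H^k(L;\IQ)$ for $k<\dim Z$ \cite[Sect.~5.4]{Dim04}.
\item[(IV)] Let $m\geq2$ and $a_1,\dots,a_m\geq2$. The Milnor fibre of $u_1^{a_1}+\dots+u_m^{a_m}$ has $b_{m-1}=\prod(a_j-1)$. The monodromy has finite order, and its eigenvalues are $\exp(2\pi\mathrm i\sum k_j/a_j)$ with $0<k_j<a_j$. For $m\geq3$ the Betti number $b_{m-2}$ of the link is the multiplicity of the eigenvalue $1$ \cite[Sect.~8 and 9]{Mil68}.
\end{enumerate}

\begin{prop}\label{prop: indices}
All ramification indices of the maps $\varphi_i$ over $T$ are equal to $2$, and $r$ is even.
\end{prop}

\begin{proof}
By Lemma \ref{lem: subgroup} every ramification point is a coordinate of a point $p\in Z$ all of whose coordinates are ramification points. Let $a_1,\dots,a_r\geq2$ be their indices. In suitable coordinates $u_i$ on $B_i$, the hypersurface $Z$ is given near $p$ by
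\[ u_1^{a_1}+\dots+u_r^{a_r}=0. \]
Let $L$ be the link of this singularity.

Fix $i$. The function $u_i\circ f$ is a submersion, so $\IQ_X$ has no vanishing cycles for it. By (I) and (II), $\ki$ has no vanishing cycles for $u_i$. Let $M_i$ be the Milnor fibre of $u_i|_Z$ at $p$. It lies in the smooth locus of $Z$, and therefore $H^*(\ki_p)\cong H^*(M_i;\IQ)$. But $M_i$ is also the Milnor fibre of $\sum_{j\neq i}u_j^{a_j}$. In degree $r-2$ we obtain from (III) and (IV)
\[ \prod_{j\neq i}(a_j-1)=b_{r-2}(L)=\#\Bigl\{(k_1,\dots,k_r)\Bigm| 0<k_j<a_j,\ \sum_j \frac{k_j}{a_j}\in\IZ\Bigr\}. \]

The right-hand side does not depend on $i$, so all $a_i$ are equal to one number $a$. In a tuple counted on the right, $k_1$ is determined by $k_2,\dots,k_r$. The equality therefore says that any $r-1$ non-zero residues modulo $a$ have non-zero sum.

Suppose that $a\geq3$. Since $k_3$ has at least two possible values, we can choose non-zero residues $k_3,\dots,k_r$ with non-zero sum. Taking the negative of this sum for $k_2$ gives a contradiction. Hence $a=2$, and the condition now means that $r-1$ is odd.
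\end{proof}

Lemmas \ref{lem: group law} and \ref{lem: subgroup}, Proposition \ref{prop: indices} and Example \ref{ex: even} together prove Theorem \ref{thm: B}. As a consequence, the relation \eqref{eq: relation} is as short as possible in every dimension. For Kodaira fibred surfaces this follows from \cite[Thm.~2]{LIP21}.

\begin{cor}
If $f_i\colon X\to B_i$, $i=1,2,3$, are distinct smooth fibrations on a projective manifold, then $\bigoplus_{i}H^1(B_i;\IC)\to H^1(X;\IC)$ is injective.
\end{cor}

\begin{proof}
Otherwise the Hodge decomposition gives a non-trivial relation $\sum f_i^*\omega_i=0$ between holomorphic forms. Two distinct fibrations have generically independent differentials. Hence all three forms are non-zero, and the image of $X$ in $B_1\times B_2\times B_3$ has dimension at least $2$. Because of the relation the dimension is exactly $2$. This contradicts Theorem \ref{thm: B}.
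\end{proof}

\end{document}
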